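\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{label=--}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\B}{\mathsf B}
\newcommand{\dd}{\mathrm d}
\newcommand{\dH}{\mathrm d_{\mathrm H}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Stratification learning with higher smoothness and arbitrary weights}
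\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider samples from a mixture of immersed manifolds of different dimensions, with no condition on reach or intersections. Each layer has its own smoothness $\beta_d\ge2$ and its own expected sample size $n_d$. We show that the minimax Hausdorff error for the $d$-dimensional layer is all-or-nothing. It is of order $(\log n_d/n_d)^{\beta_d/d}$ when $\max_{k>d}n_k/n_d^{1+\beta_d(k-d)/d}$ is below a constant, and of order one when this ratio is above another constant. We also give an estimator that adapts to the dimensions, weights and smoothness levels, and we determine the minimax number of misclassified points up to constants. The theorem of Aamari and Berenfeld is the case of $\mathcal C^2$ layers with weights bounded below.
\end{abstract}

\section{Introduction}

\subsection{Context}

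\paragraph*{Data of mixed dimension}
A dataset produced by several mechanisms need not lie on a single manifold. It is better described by layers of different dimensions, which may cross, touch or contain one another. Aamari and Berenfeld~\cite{AB} built an estimation theory for such data. For mixtures of immersed $\mathcal C^2$ manifolds with weights bounded below, they recover the $d$-dimensional layer from $n$ points at the Hausdorff rate $(\log n/n)^{2/d}$ \cite[Theorem~4.5]{AB}. They also identify the dimensions, estimate tangent spaces and cluster the sample.

\paragraph*{Three questions}
Do smoother layers allow faster rates? This extension is proposed in \cite[Section~5.2]{AB}. The obstacle is that every neighbourhood may contain several sheets that cannot be told apart, so that fitting one polynomial to all nearby points fails. How light can a layer be before it disappears among the others? Vanishing weights are excluded in~\cite{AB} and left open in~\cite{MTL}. Finally, what is the best possible clustering error? No matching lower bound is given in~\cite{AB}. We answer the three questions together.

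\subsection{Contribution}

\subsubsection*{Informal results}
Index the layers $M_d$ by their dimension. Let $M_d$ have smoothness $\beta_d\ge2$ and receive $n_d$ points on average. For two layers of dimensions $d<k$, set
\begin{equation}\label{eq:theta}
\gamma_{dk}:=\frac{\beta_d(k-d)}{d},\qquad
\theta_{dk}:=\frac{n_k}{n_d^{1+\gamma_{dk}}},\qquad
\theta_d:=\max_{k>d}\theta_{dk},
\end{equation}
with $\theta_d:=0$ for the top layer. We call $\theta_d$ the \emph{occlusion ratio} of $M_d$.

\smallskip\noindent
\textit{(Approximation)} The minimax error for $M_d$ satisfies
\begin{equation}
\dH(M_d,\wh M_d)\asymp
\begin{cases}
(\log n_d/n_d)^{\beta_d/d}&\text{if }\theta_d\le c,\\
1&\text{if }\theta_d\ge C.
\end{cases}
\tag{Theorem~\ref{thm:main}}
\end{equation}
In the first case, tangent spaces are estimated at the optimal rate $(\log n_d/n_d)^{(\beta_d-1)/d}$.

\smallskip\noindent
\textit{(Adaptation)} If all the occlusion ratios are small and all $n_d\gtrsim\log n$, one algorithm finds the dimensions and attains the rates $(\log n/n_d)^{\beta_d/d}$. It is given neither the weights nor the smoothness levels (Theorem~\ref{thm:adapt}).

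\smallskip\noindent
\textit{(Clustering)} In the same regime, the minimax expected number of errors in the cluster of $M_d$ is of order $\sum_{k\ne d}E_{dk}$ (Theorem~\ref{thm:cluster}), where for $d<k$
\begin{equation}\label{eq:E}
E_{dk}=E_{kd}:=n_d\wedge n_k\Big(\frac{\log(e+1/\theta_{dk})}{n_d}\Big)^{\gamma_{dk}}.
\end{equation}

\paragraph*{Consequences}
Outside a window of constant ratio, a layer is either as easy to estimate as if it were alone and embedded, or impossible to estimate. For instance, take a $\mathcal C^2$ curve in a surface sampled with $n$ points. With $Cn^{1/3}$ points on the curve it is recovered at the oracle rate, and with $cn^{1/3}$ points it cannot be located. Layers of lower dimension never affect this rate, however heavy they are.

When the weights are bounded below, the rate $(\log n/n)^{2/d}$ of~\cite{AB} improves to $(\log n/n)^{\beta_d/d}$. For $\beta_d=2$, our lower bound shows that the clustering rate of \cite[Theorem~4.4]{AB} is optimal, including its logarithm.

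\subsection{Related works}

\paragraph*{Manifolds and stratified spaces}
For one embedded manifold of positive reach, the $\mathcal C^2$ rate is due to~\cite{GPVW,KZ}, and higher smoothness is treated in~\cite{AL} by local polynomials. The closest work to ours is~\cite{AB}. We take from it the model and the idea of certifying a piece of surface by the data it carries. Martinez, Tang and Lin~\cite{MTL} estimate distributions and dimensions on H\"older strata, assuming positive reach for each stratum, transversal intersections and weights bounded below. Chen and Li~\cite{CL} give minimax rates for Laplacian eigenpairs on intersecting manifolds.

\paragraph*{Surfaces in clutter}
The exponent in~\eqref{eq:theta} is that of the connect-the-dots problem~\cite{ADHT}. It appears in the detection of curves in uniform clutter~\cite{ADH}, where it is stated to be optimal in the plane, and in the detection of surfaces~\cite{AEL}. With an extra logarithm, it also appears in the removal of outliers lying away from separated $\mathcal C^2$ clusters~\cite{ACL}. The counting argument of Lemma~\ref{lem:pollution}(a) comes from these works and from~\cite{KT}. Here we need a reconstruction in Hausdorff distance among intersecting sheets, and a converse in every dimension and codimension.

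\paragraph*{Borrowed tools}
We use the Remez inequality of Brudnyi and Ganzburg~\cite{BG}, Lepski's selection rule~\cite{Lepski}, and a tournament in the manner of Birg\'e~\cite{Birge}. The converse uses Berman's idea of local nondeterminism~\cite{Berman} and the fractional moment method from the theory of disordered systems.

\section{Geometric and statistical model}

We write $|\cdot|$ for the supremum norm and $\B(x,t)$ for its closed balls. For a multi-index, $|a|$ is its order, and for a set, $|U|$ is its Lebesgue measure. We fix the ambient dimension $D$, a maximal smoothness $\bar\beta\ge2$ and a regularity constant $\Lambda\ge1$.

\subsection{Charts and layers}

\begin{definition}[Chart]
Let $\beta\in[2,\bar\beta]$ and $r:=\lceil\beta\rceil-1$. A \emph{$(d,\beta)$-chart centred at $x\in\R^D$} is a map $\varphi(t)=x+(t,g(t))_I$, $t\in\R^d$. Here $I$ is a set of $d$ coordinates, $(t,y)_I$ is the vector equal to $t$ on $I$ and to $y$ on $I^c$, and $g$ is a $\mathcal C^r$ function with $g(0)=0$ and
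\[
|\partial^ag(s)-\partial^ag(t)|\le\Lambda|s-t|^{1\wedge(\beta-|a|)}\qquad\text{for }|a|\le r,\ |s-t|\le1.
\]
Its \emph{lift} is $\bar\varphi(t):=(\varphi(t),\operatorname{Im}\dd\varphi(t))$.
\end{definition}

Charts are $\Lambda$-Lipschitz, and a $(d,\beta)$-chart is a $(d,\beta')$-chart for every $\beta'\le\beta$.

\begin{definition}[Layer]\label{def:layer}
A set $M\subset\R^D$ is a \emph{$(d,\beta)$-layer} if there are $\varrho\in[1/\Lambda,1]$ and at most $\Lambda$ many $(d,\beta)$-charts $\varphi_j$, called \emph{sheets}, such that
\[
M=\bigcup_j\varphi_j(\B(0,\varrho))\qquad\text{and}\qquad
TM:=\bigcup_j\bar\varphi_j(\B(0,\varrho))=\bigcup_j\bar\varphi_j(\B(0,2\varrho)).
\]
\end{definition}

The last equality expresses the absence of boundary. Sheets may meet in any way. The compact set $TM$ depends only on $M$: by Baire's theorem, a sheet of one description coincides with sheets of any other near a dense set of its points.

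\begin{rem}[On immersed manifolds]
Consider a $\mathcal C^2$ immersion of a closed manifold with bounded curvature and volume. Around each point of the source it is a graph of small slope over a tangent ball of fixed radius, and boundedly many such graphs of any fixed smaller radius cover it~\cite{Breuning}. Every plane is a graph with slopes at most $1$ over some coordinate plane. The inverse function theorem and a cutoff therefore show that the image is a $(d,2)$-layer, with $\Lambda$ depending only on $D$ and the two bounds. Likewise, any closed immersed $\mathcal C^\beta$ manifold is a $(d,\beta)$-layer for some $\Lambda$.
\end{rem}

\subsection{Manifold mixtures}

\begin{definition}[Mixture model]
A \emph{profile} $\pi$ consists of a set $\cD\subset\{1,\dots,D-1\}$ and, for $d\in\cD$, of numbers $\beta_d\in[2,\bar\beta]$ and weights $\alpha_d>0$ summing to one. The model $\cP(\pi)$ consists of the mixtures $P=\sum_{d\in\cD}\alpha_dP_d$ in which $P_d$ has a density with values in $[1/\Lambda,\Lambda]$ with respect to the $d$-dimensional Hausdorff measure on a $(d,\beta_d)$-layer $M_d$.
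\end{definition}

We observe an i.i.d.\ sample $X_1,\dots,X_n$ from $P$. The unobserved label $L_i\in\cD$ is the layer that produced $X_i$. We set $\cX_d:=\{X_i:L_i=d\}$ and $n_d:=n\alpha_d$, with $n_d:=0$ for $d\notin\cD$. The profile may depend on $n$. The model of~\cite{AB} is covered by the profiles with $\beta_d=2$ and $\alpha_d\ge\alpha_{\min}$.

\subsection{Geometric loss functions}

Let $\dH$ be the Hausdorff distance in $\R^D$. For two $d$-planes, let $\angle(T,T')$ be the operator norm of the difference of their orthogonal projections. Given $h>0$, we compare pairs $(x,T)$ through the metric $|x-x'|+h\,\angle(T,T')$. We write $\dd_h(\cT\mid\cT')$ for the supremum over $\cT$ of the distance to $\cT'$, and $\dd_h(\cT,\cT')$ for the associated Hausdorff distance. Thus $\dd_h(\cT,TM)\le Ch^\beta$ matches positions within $Ch^\beta$ and, at the same time, tangent spaces within $Ch^{\beta-1}$.

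\section{The \texttt{Patchwork} algorithm}

\subsection{Filled patches}

Fix a resolution $\delta>0$ and an integer $\ell$. We always write
\[
h:=\ell\delta\qquad\text{and}\qquad m:=(2\ell)^d,
\]
and we cut $[-h,h)^d$ into $m$ half-open \emph{cells} of side $\delta$. The \emph{patch} of a chart $\varphi$ is $\varphi(\B(0,h))$.

\begin{definition}[Filled chart]
A chart $\varphi$ is \emph{$(\delta,\ell)$-filled} if $\varphi(Q)$ contains an observation for at least half of the cells $Q$. We let $\wh\cT_d(\delta,\ell,\beta)$ be the closure of the union of the sets $\bar\varphi(\B(0,h))$ over all $(\delta,\ell)$-filled $(d,\beta)$-charts centred at an observation.
\end{definition}

Lower layers meet too few cells to fill a chart. Higher layers have too few points on any single patch when the occlusion ratio is small. A filled chart therefore agrees with one sheet of $M_d$ in a fixed proportion of its cells, which forces it to follow that sheet throughout. We never need to decide which point belongs to which sheet.

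\subsection{Descending selection of the parameters}

Let $\ell_0,h_0,C_0,A,A_0,\vartheta$ be the constants of Lemmas~\ref{lem:rigid}, \ref{lem:fill} and~\ref{lem:pollution}. They depend only on $(D,\bar\beta,\Lambda)$. Fix a power of two $J\ge A/A_0$ and a large constant $\Gamma$, which tunes the confidence level. Let $\ell_d^*$ be the least power of two with $(\ell^*_d)^d\ge\Gamma\log n$, and abbreviate $\wh\cT_d(\delta,\beta):=\wh\cT_d(\delta,\ell_d^*,\beta)$. In the algorithm, $\delta$ ranges over the powers of two in $[1/n,h_0/\ell_d^*]$, and $\beta$ over the numbers $2+i/\log n\le\bar\beta$ with $i=0,1,\dots$

For $d=D-1,\dots,1$, \texttt{Patchwork} performs the following steps.
\begin{enumerate}
\item Call $(\delta,\beta)$ \emph{safe} if $\sum_{k>d}\hat n_k\delta^{d+\beta(k-d)}\le\vartheta$.
\item If $\wh\cT_d(\delta,\beta)=\emptyset$ for all safe pairs, set $\hat n_d:=0$ and pass to the next dimension.
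\item Otherwise, let $\tilde\delta$ be the least resolution of a safe pair with $\wh\cT_d(\delta,\beta)\ne\emptyset$. Set $\hat n_d:=2^dA\tilde\delta^{-d}$, $\hat\delta_d:=J\tilde\delta$ and $h:=\ell_d^*\hat\delta_d$.
\item Among the $\beta$ for which $(\hat\delta_d,\beta)$ is safe, let $\hat\beta$ be the largest one such that
\[
\dd_h\big(\wh\cT_d(\hat\delta_d,\beta')\mid\wh\cT_d(\hat\delta_d,\beta)\big)\le C_0h^{\beta'}\quad\text{for all }\beta'\le\beta\text{ with }(\hat\delta_d,\beta')\text{ safe}.
\]
Output $\wh\cT_d:=\wh\cT_d(\hat\delta_d,\hat\beta)$ and its projection $\wh M_d$ to $\R^D$.
\end{enumerate}
The estimated set of dimensions is $\wh\cD:=\{d:\hat n_d>0\}$. If a step is undefined, the output is arbitrary.

\subsection{Labelling by a tournament}\label{sec:tournament}

This last stage uses the values $\beta_d$. For $d<k$ in $\wh\cD$, define $\hat\theta_{dk}$ and $\wh E_{dk}$ by inserting the $\hat n_j$ in \eqref{eq:theta} and~\eqref{eq:E}. Let $\hat\ell_{dk}$ be the least power of two $\ell\ge\ell_0$ with $\ell^d\ge\log(e+1/\hat\theta_{dk})$.

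We say that \emph{$d$ beats $k$ at $X_i$} if some $(d,\beta_d)$-chart centred at $X_i$ is $(\hat\delta_d,\ell)$-filled simultaneously for all powers of two $\ell\in[\hat\ell_{dk},\ell_d^*]$. Otherwise, $k$ beats $d$. The label $\wh L_i$ is an element $d\in\wh\cD$ that maximizes the score
\[
\min\{\wh E_{dj}:j\text{ beats }d\text{ at }X_i\},\qquad\min\emptyset:=\infty,
\]
and we set $\wh\cX_d:=\{X_i:\wh L_i=d\}$.

\section{Optimal stratification learning}

Fix a confidence exponent $q>0$. The letters $c,C$ denote positive constants that depend only on $(D,\bar\beta,\Lambda,q)$ and may change from line to line. In Theorem~\ref{thm:main}(iii) they may also depend on $\beta_d$. The lower bounds assume that $\Lambda$ exceeds a constant depending on $(D,\bar\beta)$, so that the model contains some fixed tori. Probabilities of failure are understood as outer probabilities.

\subsection{Stratification estimation}

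\begin{theorem}[All-or-nothing manifold estimation]\label{thm:main}
Let $\pi$ be any profile and let $d\in\cD$ satisfy $n_d\ge C$. Write $\ve:=(\log n_d/n_d)^{1/d}$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta_d\le c$, there are $\delta$ and $\ell$, depending on $\pi$ only through $n_d$, with the following property. For every $P\in\cP(\pi)$, with probability at least $1-n_d^{-q}$, the set $\wh\cT:=\wh\cT_d(\delta,\ell,\beta_d)$ satisfies $\dd_\ve(\wh\cT,TM_d)\le C\ve^{\beta_d}$. In particular, if $\wh M$ is its projection to $\R^D$,
\[
\dH(\wh M,M_d)\le C\Big(\frac{\log n_d}{n_d}\Big)^{\beta_d/d},\qquad
\dd_1(\wh\cT,TM_d)\le C\Big(\frac{\log n_d}{n_d}\Big)^{(\beta_d-1)/d}.
\]
\item Whatever $\theta_d$ is, for every estimator $\wh M$ there is $P\in\cP(\pi)$ under which $\dH(\wh M,M_d)\ge c\ve^{\beta_d}$ with probability at least $1/3$. The same holds for estimators $\wh\cT$ and the event $\dd_1(\wh\cT,TM_d)\ge c\ve^{\beta_d-1}$.
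\item If $\theta_d\ge C$, then for every estimator $\wh M$ there is $P\in\cP(\pi)$ under which $\dH(\wh M,M_d)\ge c$ with probability at least $1/3$.
\end{enumerate}
\end{theorem}

Part (i) does not require the other layers to be estimable. The proof of (iii) gives more than stated. For a suitable prior on $\cP(\pi)$, the sample is within $o(1)$ in total variation, as $n_d\to\infty$, of a sample with no $d$-dimensional layer. So the set of dimensions cannot be recovered either.

\begin{theorem}[Adaptive stratification learning]\label{thm:adapt}
Let $\Gamma$ and then $n$ be large enough. Assume that $\theta_d\le c$ and $n_d\ge C\log n$ for all $d\in\cD$, and write $h_d:=(\log n/n_d)^{1/d}$. For every $P\in\cP(\pi)$, with probability at least $1-n^{-q}$, the output of \texttt{Patchwork} satisfies
\[
\wh\cD=\cD\qquad\text{and}\qquad
\dH(\wh M_d,M_d)\le\dd_{h_d}(\wh\cT_d,TM_d)\le Ch_d^{\beta_d}\quad\text{for all }d\in\cD.
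\]
\end{theorem}

These are the minimax rates of Theorem~\ref{thm:main} whenever $n_d$ is at least a fixed power of $n$.

\subsection{Dimension-wise clustering}

\begin{theorem}[Minimax clustering error]\label{thm:cluster}
Let $\pi$ have at least two layers.
\begin{enumerate}[label=(\roman*)]
\item Under the assumptions of Theorem~\ref{thm:adapt} with $q=\bar\beta D+1$, the labels of Section~\ref{sec:tournament} satisfy, for all $P\in\cP(\pi)$ and all $d\ne k$ in $\cD$,
\[
\E\,\#\{i:L_i=d,\ \wh L_i=k\}\le CE_{dk},\qquad
\E\,\#(\wh\cX_d\triangle\cX_d)\le C\sum_{j\in\cD\setminus\{d\}}E_{dj}.
\]
\item If $n_j\ge C$ for all $j\in\cD$, then for every $d\in\cD$ and every estimator $\wh\cX_d$,
\[
\sup_{P\in\cP(\pi)}\E\,\#(\wh\cX_d\triangle\cX_d)\ge c\sum_{j\in\cD\setminus\{d\}}E_{dj}.
\]
\end{enumerate}
\end{theorem}

Two thresholds follow from~\eqref{eq:E}. When all $n_d\ge C\log n$, the relative errors $\E\,\#(\wh\cX_d\triangle\cX_d)/n_d$ can all tend to zero uniformly if and only if $\max_d\theta_d\to0$. When the dimensions, weights and smoothness levels are fixed, $E_{dk}\asymp n(\log n/n)^{\gamma_{dk}}$. The expected number of errors can then tend to zero if and only if $\beta_d(k-d)>d$ for all $d<k$ in $\cD$.

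\section{Discussion and open questions}

\subsection{Computation and tuning}
Our results are statistical. \texttt{Patchwork} searches over H\"older interpolants, and we do not claim the quasi-linear running time of~\cite{AB}. As in~\cite{AB}, the regularity constant is assumed known. The labelling stage also uses the smoothness levels.

\subsection{Beyond the present model}
We do not describe the window $c<\theta_d<C$. Boundaries and additive noise are not treated. On the other hand, Theorem~\ref{thm:main}(i) uses only two properties of the higher layers: their supports are covered by boundedly many unit balls, and $P_k(\B(x,t))\le Ct^k$. It therefore also covers ambient clutter of bounded support and bounded density, with $k=D$.

\appendix

\section{Geometry of layers and patches}

\subsection{Volume estimates}

A layer is a union of at most $\Lambda$ graphs of $\Lambda$-Lipschitz functions over cubes of side at most $2$. Hence, for $x\in\R^D$, $t>0$, every sheet $\varphi_j$ of $M_d$ and every measurable $U\subset\B(0,2\varrho)$,
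\begin{equation}\label{eq:mass}
P_d(\B(x,t))\le Ct^d,\qquad P_d(\varphi_j(U))\ge|U|/\Lambda.
\end{equation}
For $t\le h\le1$, the set $M_d\cap\B(x,\Lambda h)$ is covered by $C(h/t)^d$ balls of radius $t$, and $M_d$ by $Ct^{-d}$ such balls. Together with~\eqref{eq:mass}, this gives
\begin{equation}\label{eq:offset}
P_k\{x:\dist(x,M_d)\le t\}\le Ct^{k-d}\qquad(k>d,\ t>0).
\end{equation}

\subsection{Rigidity of filled charts}

A sheet $\varphi_j(t)=x_j+(t,g_j(t))_{I_j}$ of $M_d$ parametrizes the zero set of
\[
G_j(z):=(z-x_j)_{I_j^c}-g_j\big((z-x_j)_{I_j}\big).
\]
Let $\varphi$ be a $(d,\beta)$-chart with $\beta\le\beta_d$. By the chain rule, the derivatives of $G_j\circ\varphi$ of orders $1$ to $r$ are bounded by $C$, and those of order $r$ are $(\beta-r)$-H\"older with constant $C$. We call $\varphi$ \emph{$h$-close} if, for some $j$,
\[
|\partial^a(G_j\circ\varphi)|\le C_0h^{\beta-|a|}\quad\text{on }\B(0,h),\text{ for all }|a|\le r.
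\]
We call a $d$-dimensional chart \emph{$(\delta,\ell)$-polluted} if its patch contains at least $m/8$ observations with label larger than $d$, not counting the centre.

\begin{lemma}[Rigidity]\label{lem:rigid}
There are $\ell_0,C_0$ and $h_0>0$ such that the following holds for $\ell\ge\ell_0$ and $h\le h_0$. Let $\varphi$ be a $(d,\beta)$-chart that is $(\delta,\ell)$-filled and not $(\delta,\ell)$-polluted. Then $d\in\cD$, and the patch contains at least $m/4$ observations with label $d$ besides its centre. If moreover $\beta\le\beta_d$, then $\varphi$ is $h$-close and
\[
\dd_h\big(\bar\varphi(\B(0,h))\mid TM_d\big)\le C_0h^\beta.
\]
\end{lemma}

\begin{proof}
The patch lies in a ball of radius $\Lambda h$. In that ball, the layers of dimension less than $d$ are covered by $C\ell^{d-1}$ balls of radius $\delta$. Each of these meets $\varphi(Q)$ for at most $3^d$ cells $Q$. For $\ell_0$ large, the lower layers and the centre thus account for at most $m/8$ cells. At least $m/4$ cells then carry an observation with label $d$ other than the centre, which is the first claim.

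By the pigeonhole principle, there is $j$ such that at least $m/(4\Lambda)$ cells carry a point of $\varphi_j(\B(0,\varrho))$. The function $u:=G_j\circ\varphi$ has a zero in each of them. Let $\Pi$ be the Taylor polynomial of degree $r$ at $0$ of a coordinate $u_1$ of $u$, and let $S:=\sup_{\B(0,h)}|\Pi|$. Taylor's formula and the equivalence of norms on polynomials give, on $\B(0,h)$,
\[
|\partial^a(u_1-\Pi)|\le Ch^{\beta-|a|},\qquad|\partial^a\Pi|\le CSh^{-|a|}.
\]
Hence $|\Pi|\le Ch^\beta+CS/\ell$ on the union $\Omega$ of these cells.

The inequality of~\cite{BG} states that $\sup_V|\Pi|\le(4d|V|/|\Omega|)^r\sup_\Omega|\Pi|$ for a convex body $V\subset\R^d$, a measurable $\Omega\subset V$ and a polynomial $\Pi$ of degree at most $r$. It yields $S\le(16d\Lambda)^r(Ch^\beta+CS/\ell)$. For $\ell_0$ large we get $S\le Ch^\beta$, so $\varphi$ is $h$-close.

Let $t\in\B(0,h)$, $z:=\varphi(t)$ and $s:=(z-x_j)_{I_j}$. Since the patch meets $\varphi_j(\B(0,\varrho))$, we have $|s|\le\varrho+2\Lambda h\le2\varrho$ once $h_0\le1/(2\Lambda^2)$. Thus $\bar\varphi_j(s)\in TM_d$, and $|z-\varphi_j(s)|=|u(t)|\le Ch^\beta$. A tangent vector $v=\dd\varphi(t)\xi$ is at distance at most $|\dd G_j(z)v|=|\dd u(t)\xi|\le Ch^{\beta-1}|v|$ from $\ker\dd G_j(z)=\operatorname{Im}\dd\varphi_j(s)$. The two planes have the same dimension, so their angle is at most $Ch^{\beta-1}$.
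\end{proof}

From now on we also assume $h_0\le1/(4DC_0)$ and $C_0\ge1$.

\section{Concentration bounds}

The lemmas of this section hold for samples of size $n$ or $n-1$, so they can be applied conditionally on one observation. We use that a binomial variable with mean at most $\mu$ reaches $t\ge\mu$ with probability at most $(e\mu/t)^t$.

\begin{lemma}[Occupancy]\label{lem:fill}
Let $A:=8\Lambda$. There is $A_0\in(0,A)$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item If $n_d\delta^d\ge A$, $\varphi_j$ is a sheet of $M_d$ and $|t_0|+h\le2\varrho$, then the chart $\varphi_j(t_0+\cdot)$ is $(\delta,\ell)$-filled with probability at least $1-e^{-m}$.
\item If $n_d\delta^d\le A_0$, a given ball of radius $\Lambda h$ contains $m/4$ or more observations with label $d$ with probability at most $e^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the chart is not filled, some set of $m/2$ cells is empty. By~\eqref{eq:mass}, this has probability at most $2^m\exp(-n_d\delta^dm/(4\Lambda))\le e^{-m}$. In (b), the mean count is at most $CA_0m$, so the probability is at most $(CA_0)^{m/4}$.
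\end{proof}

Write $\Theta_d(\delta,\beta):=\sum_{k>d}n_k\delta^{d+\beta(k-d)}$.

\begin{lemma}[Pollution]\label{lem:pollution}
There is $\vartheta>0$ such that the following holds when $\Theta_d(\delta,\beta)\le\vartheta$ and $h\le h_0$.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-\delta^{-C}e^{-m}$, no $(d,\beta)$-chart centred in the support of $P$ is $(\delta,\ell)$-polluted.
\item Let $d\in\cD$, $\beta\le\beta_d$ and $x\in\R^D$. With probability at least $1-e^{-m}$, no $2h$-close $(d,\beta)$-chart centred at $x$ is $(\delta,\ell)$-polluted.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider functions $u$ on $\B(0,h)$ whose derivatives of order $r$ are $(\beta-r)$-H\"older with constant $C$. The \emph{record} of $u$ lists, at the centre of each cell, the derivatives $\partial^au$ with $|a|\le r$, rounded to multiples of $\delta^{\beta-|a|}$. By Taylor's formula, two functions with the same record differ by at most $C\delta^\beta$. For the same reason, the entries at one cell leave at most $C$ choices at an adjacent cell.

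For (a), classify a chart by its set $I$, by the record of $g$, and by the position of its centre up to $\delta^\beta$. The centre and the first cell allow $\delta^{-C}$ choices, so there are at most $\delta^{-C}e^{Cm}$ classes. All patches in a class lie in the $C\delta^\beta$-neighbourhood $V$ of one of them.

For (b), classify a chart by $I$, by the index $j$ witnessing closeness, and by the record of $u=G_j\circ\varphi$. Closeness leaves only $(C\ell)^C$ choices at the first cell, so there are at most $e^{Cm}$ classes. If $u_0$ comes from one chart in a class, all patches in that class lie in
\[
V:=\big\{z\in\B(x,\Lambda h):\ |(z-x)_I|\le h,\ \ |G_j(z)-u_0((z-x)_I)|\le C\delta^\beta\big\}.
\]
By the choice of $h_0$, the function $u_0$ is $\frac12$-Lipschitz. So for $z,z'\in V$,
\[
|z-z'|\le\Lambda|(z-z')_{I_j}|+\tfrac12|z-z'|+C\delta^\beta.
\]

In both cases, $V$ is a deterministic set covered by $C(h/\delta^\beta)^d$ balls of radius $C\delta^\beta$. By~\eqref{eq:mass}, the mean number of observations in $V$ with label larger than $d$ is at most $C\sum_{k>d}n_kh^d\delta^{\beta(k-d)}\le C\vartheta m$. This number reaches $m/8$ with probability at most $(C\vartheta)^{m/8}$. For small $\vartheta$, a union bound over the classes concludes.
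\end{proof}

\section{Algorithmic guarantees and proof of the upper bounds}

\begin{lemma}\label{lem:algo}
Let $\ell\ge\ell_0$, $h\le h_0$ and $\Theta_d(\delta,\beta)\le\vartheta$. Write $\wh\cT:=\wh\cT_d(\delta,\ell,\beta)$. Outside an event of probability at most $C(\delta^{-C}+n_d)e^{-\ell^d}$, the following hold.
\begin{enumerate}
\item No $(d,\beta)$-chart centred at an observation is $(\delta,\ell)$-polluted. If $d\notin\cD$, then $\wh\cT=\emptyset$. If $d\in\cD$ and $\beta\le\beta_d$, then $\dd_h(\wh\cT\mid TM_d)\le C_0h^\beta$.
\item If $n_d\delta^d\ge A$ and $\beta\le\beta_d$, then $TM_d\subset\wh\cT$.
\end{enumerate}
Outside a further event of probability at most $ne^{-\ell^d}$:
\begin{enumerate}[resume]
\item If $n_d\delta^d\le A_0$, then $\wh\cT=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 follows from Lemmas~\ref{lem:pollution}(a) and~\ref{lem:rigid}. Point 3 follows from Lemma~\ref{lem:rigid} and from Lemma~\ref{lem:fill}(b) applied conditionally on each $X_i$.

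For point 2, cover $\B(0,\varrho)$ by $Ch^{-d}$ cubes of side $h$ contained in $\B(0,\varrho+h)$. By~\eqref{eq:mass}, the image of such a cube under a sheet misses $\cX_d$ with probability at most $e^{-n_dh^d/\Lambda}\le e^{-\ell^d}$. Next, condition on $L_i=d$ and on $X_i$. If $X_i=\varphi_j(t_0)$ with $|t_0|\le\varrho+h$, then $\varphi_j(t_0+\cdot)$ is a chart centred at $X_i$, and it is filled except with probability $e^{-m}$. The union bound over $i$ and $j$ costs $\Lambda n_de^{-m}$. Outside these events, the lifts of these filled charts cover $TM_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\delta:=(A/n_d)^{1/d}$ and $\ell:=\lceil(\Gamma\log n_d)^{1/d}\rceil$ with $\Gamma$ large. Then $h\asymp\ve$ and $\Theta_d(\delta,\beta_d)\le C\theta_d\le\vartheta$. Points 1 and 2 of Lemma~\ref{lem:algo} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
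Let $\mathcal E$ be the event that the three points of Lemma~\ref{lem:algo} hold with $\ell=\ell_d^*$, for all $d$ and all grid pairs with $\Theta_d(\delta,\beta)\le\vartheta$. There are $O(\log^2n)$ such pairs, so $\mathcal E$ has probability at least $1-n^{-q}$ for $\Gamma$ large. On $\mathcal E$, we prove by descending induction that
\begin{equation}\label{eq:nhat}
n_d\le\hat n_d\le(2^DA/A_0)\,n_d.
\end{equation}
Assume this for all dimensions larger than $d$. Then every safe pair satisfies $\Theta_d(\delta,\beta)\le\vartheta$. If $d\notin\cD$, point 1 gives $\hat n_d=0$.

Let $d\in\cD$. Let $\delta_d$ be the least power of two with $n_d\delta_d^d\ge A$, and let $b$ be the largest grid value not exceeding $\beta_d$. Note that $t^b\le e\,t^{\beta_d}$ for $t\ge1/n$. Both $\delta_d$ and $J\delta_d$ are in the grid because $n_d\ge C\log n$. For grid values $\delta\le J\delta_d$,
\[
\sum_{k>d}\hat n_k\delta^{d+b(k-d)}\le C\theta_d\le\vartheta,
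\]
so $(\delta,b)$ is safe. Point 2 gives $\tilde\delta\le\delta_d$, and point 3 gives $n_d\tilde\delta^d>A_0$. Thus $A_0<n_d\tilde\delta^d<2^dA$, which proves~\eqref{eq:nhat}. In particular, $\wh\cD=\cD$.

Moreover $A\le n_d\hat\delta_d^d\le C$, the pair $(\hat\delta_d,b)$ is safe, and $h\asymp h_d$. Write $\wh\cT(\beta):=\wh\cT_d(\hat\delta_d,\beta)$. By point 2, $TM_d\subset\wh\cT(b)$. By point 1, $b$ then passes the test of step 4, so $\hat\beta\ge b$ and $\wh\cT(\hat\beta)\subset\wh\cT(b)$. Therefore
\begin{align*}
\dd_h(\wh\cT(\hat\beta)\mid TM_d)&\le\dd_h(\wh\cT(b)\mid TM_d)\le C_0h^b,\\
\dd_h(TM_d\mid\wh\cT(\hat\beta))&\le\dd_h(\wh\cT(b)\mid\wh\cT(\hat\beta))\le C_0h^b.
\end{align*}
Since $h^b\le e\,h^{\beta_d}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}(i)]
The complement of $\mathcal E$ contributes at most $n^{1-q}=n^{-\bar\beta D}\le\min_{d\ne k}E_{dk}$ to each expectation. We therefore count errors on $\mathcal E$ only.

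Fix $d<k$ in $\cD$ and write $\beta=\beta_d$, $\theta=\theta_{dk}$. On $\mathcal E$ we have $\hat\theta_{dk}\asymp\theta$ and $\wh E_{dk}\asymp E_{dk}$. Hence $(\hat\delta_d,\hat\ell_{dk})$ takes a bounded number of values $(\delta,\ell_1)$. Each of them satisfies
\[
A\le n_d\delta^d\le C,\quad\Theta_d(\delta,\beta)\le\vartheta,\quad
e^{-\ell_1^d}\le C\theta,\quad\ell_1^d\le C\log(e+1/\theta),
\]
and $\ell_1\le\ell_d^*$ if $\Gamma$ is large. By a union bound, it suffices to analyse the match between $d$ and $k$ with one such deterministic pair. Below, $\ell$ runs over the powers of two in $[\ell_1,\ell_d^*]$.

\emph{A point with label $d$.} Recentre at $X_i$ a sheet through $X_i$. By Lemma~\ref{lem:fill}(a), $d$ loses with conditional probability at most $\sum_\ell e^{-(2\ell)^d}\le C\theta$. The expected number of such points is at most $Cn_d\theta\le CE_{dk}$.

\emph{A point with label $k$.} Condition on $X_i=x$. Suppose that $\mathcal E$ holds and that $d$ wins through a chart $\varphi$. This chart is not $(\delta,\ell_d^*)$-polluted. If it is not $(\delta,\ell_1)$-polluted either, Lemma~\ref{lem:rigid} gives $\dist(x,M_d)\le C_0(\ell_1\delta)^\beta$. Otherwise, there is $\ell<\ell_d^*$ such that $\varphi$ is $(\delta,\ell)$-polluted but not $(\delta,2\ell)$-polluted. By Lemma~\ref{lem:rigid}, $\varphi$ is then $2\ell\delta$-close and $\dist(x,M_d)\le C_0(2\ell\delta)^\beta$. By Lemma~\ref{lem:pollution}(b), such a chart exists with conditional probability at most $e^{-\ell}$. Integrating over $x$ with~\eqref{eq:offset}, the expected number of points with label $k$ at which $d$ wins is at most
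\[
Cn_k\Big((\ell_1\delta)^{\beta(k-d)}+\sum_\ell(\ell\delta)^{\beta(k-d)}e^{-\ell}\Big)
\le Cn_k\Big(\frac{\log(e+1/\theta)}{n_d}\Big)^{\gamma_{dk}}\le CE_{dk}.
\]

\emph{The tournament.} Now let $d\ne k$ be in either order, and suppose that $L_i=d$ and $\wh L_i=k$. Then $d$ is beaten by some $j$ with $\wh E_{dj}\le\wh E_{dk}$. Indeed, either $k$ beats $d$, or the score of $k$ is at most $\wh E_{dk}$, and then so is the score of $d$. Summing the bounds above over the $j$ with $E_{dj}\le CE_{dk}$ proves the first inequality. The second follows by summation.
\end{proof}

\section{Lower bounds for the rates}

Let $\T:=\R/\mathbb Z$, and fix a smooth embedding of $\T^{D-1}\times[-2,2]$ in $\R^D$. It changes volumes, $\dH$ and $\dd_1$ by bounded factors, so we work in these coordinates. We identify $\T^j$ with $\T^j\times\{0\}$. Let $f:\T^d\to\R^{D-d}$ have $\mathcal C^\beta$ norm at most $1$. By the inverse function theorem, its graph is a $(d,\beta)$-layer when $\Lambda$ is large, and so is a union of two such graphs. The \emph{graph measure} of $f$ is the image of Lebesgue measure under $x\mapsto(x,f(x))$.

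In each construction, every layer $j$ that is not mentioned is uniform on $\T^j$, and we write $\beta=\beta_d$. All layers constructed below are $\mathcal C^2$ immersed manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Cut $\T^d$ into $M=h^{-d}$ cubes $Q$ of side $h$, where $1/h$ is the least integer with $M\log M\ge4n_d$. Then $h\asymp\ve$. Let $\psi_Q\ge0$ be rescaled copies of a fixed smooth function, supported in $Q$ and equal to $1$ on the concentric cube $Q^\circ$ of side $h/2$. Let $P_d$ be the graph measure of $f=ch^\beta\sum_Qs_Q\psi_Q\,e_1$, with independent uniform signs $s_Q$.

With probability tending to one as $n_d\to\infty$, at most $2n_d\le\frac12M\log M$ observations have label $d$. By the coupon collector bound, some cube then carries none of them, again with probability tending to one. Given the data, the labels and the other signs, the sign of the first empty cube is uniform. Its two values give functions whose values differ by $ch^\beta$ somewhere, and whose gradients differ by $ch^{\beta-1}$ somewhere. As $f$ and $\nabla f$ are Lipschitz, the two layers are $ch^\beta$ apart for $\dH$, and their lifts are $ch^{\beta-1}$ apart for $\dd_1$. Any estimator errs by half these amounts with probability at least $1/2-o(1)$.
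\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}(ii)]
Fix $d<k$ in $\cD$, and set $p:=k-d$ and $\theta:=\theta_{dk}$. An estimator of $\cX_d$ or of $\cX_k$ provides a rule that chooses between the labels $d$ and $k$ at each point. It suffices to show that any such rule makes $cE_{dk}$ errors on average under some prior.

Let $\lambda_0:=\frac18\log(e+1/\theta)\le C\log n_d$. Choose an integer $1/h\ge2$ with $2^{-d}\lambda_0\le n_dh^d\le\lambda_0$. Keep the notation $Q,Q^\circ,\psi_Q$, and set $w:=ch^\beta$. Independently for each $Q$, let $\omega_Q$ be $0$ with probability $1/2$ and uniform on $(0,w]^p$ otherwise. Put $f:=\sum_Q\omega_Q\psi_Q$ and $U:=\{f\ne0\}$. Let $M_d$ be the union of $\T^d$ and the graph of $f$. Let $P_d$ be the sum of $1-|U|/2$ times the uniform law on $\T^d$ and one half of the graph measure above $U$. The law $P_k$ is uniform on $\T^k=\T^d\times\T^p$.

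Fix an index $i$, a cube $Q$ and all $\omega_{Q'}$ with $Q'\ne Q$. Let $\mu$ be the law of the other $n-1$ labelled observations when $\omega_Q=0$, restricted to the event that at most $2n_d$ of them have label $d$. Its mass is at least $1/2$. Making $\omega_Q$ nonzero multiplies the weight of $\T^d$ by at least $1-h^d$ and leaves the other bumps unchanged. So for every $\omega_Q$, the law of these observations dominates $(1-h^d)^{2n_d}\mu\ge e^{-4\lambda_0}\mu$.

Now restrict $X_i$ to $Q^\circ\times(0,w]^p$ and average over $\omega_Q$. On $\{L_i=k\}$, the joint law of $X_i$ and the other observations dominates $\frac12\alpha_k\,\mathrm{Leb}\otimes\mu$. On $\{L_i=d\}$, we have $X_i=(x,\omega_Q)$, and the joint law dominates $\frac14\alpha_dw^{-p}e^{-4\lambda_0}\,\mathrm{Leb}\otimes\mu$. Any decision is wrong for one of the two labels. Summing over $Q$ and $i$, the expected number of errors is at least
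\[
c\min\big\{n_kw^p,\ n_de^{-4\lambda_0}\big\}
\ge c\,n_d\min\big\{\theta\log^{\gamma_{dk}}(e+1/\theta),\ (e+1/\theta)^{-1/2}\big\}\ge cE_{dk}.\qedhere
\]
\end{proof}

\section{Invisibility of occluded layers}

We prove Theorem~\ref{thm:main}(iii). Fix $k>d$ with $\theta_{dk}=\theta_d$ and set $p:=k-d$. Let $P^0$ be the mixture with no layer $d$ in which layer $k$ is uniform on $\T^d\times\T^p$ and has weight $\alpha_d+\alpha_k$. We hide in this torus a graph that is random at every scale. We then modify the density of layer $k$ near the graph, so as to cancel the excess of mass that would reveal it.

\subsection{The prior}

Let $N$ be the power of two with $\lambda:=2n_dN^{-d}\in[1,2^d)$. We may assume $N\ge64$. For a small constant $c_0$, set
\[
w:=c_0N^{-\beta},\qquad\eta:=\frac{n_d}{(n_d+n_k)w^p}\le\frac C{\theta_d}.
\]
Thus $\eta$ may be taken as small as needed. Dilate the base $\T^d$ by $N$ and the fibre $\T^p$ by $1/w$. The uniform measure of mass $2(n_d+n_k)$ then has density $\lambda/\eta$. In this section, \emph{cells} are the dyadic cubes of side $1$ in the dilated base.

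Fix $0<\epsilon\le1/(10D)$ and write $\beta_\pm:=\beta\pm\epsilon$. If $\beta p<d$, we also require $\beta_+p<d$. Let $\sigma(R):=R^{\beta_+}$ for $R\le1$ and $\sigma(R):=R^{\beta_-}$ for $R\ge1$. Let $\psi$ be smooth, equal to $1$ on $\B(0,1)$ and to $0$ outside $\B(0,3/2)$. For a dyadic cube $Q$ with centre $x_Q$ and side $s_Q\le N/4$, put $\psi_Q(x):=\psi((x-x_Q)/s_Q)$. Define
\[
f(x):=\sum_Q\sigma(s_Q)\psi_Q(x)\Big(a_Q+B_Q\frac{x-x_Q}{s_Q}\Big)+\sum_{Q\text{ cell}}\psi_Q(x)\sum_{j=1}^d\omega_{Q,j},
\]
where all entries of $a_Q,\omega_{Q,j}\in\R^p$ and $B_Q\in\R^{p\times d}$ are independent and uniform on $[0,1]$. In the original units, the terms with $s_Q=2^i$ add up to a function of $\mathcal C^\beta$ norm at most $Cc_02^{-\epsilon|i|}$. We choose $c_0$ so that $f$ has norm at most $1/8$ in those units. All perturbations below then lie in one fundamental domain of the fibre, which we treat as a subset of $\R^p$.

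\paragraph*{Local randomness}
For $0<R\le N$, let $Q(x,R)$ be the dyadic cube containing $x$ with side in $(R/8,R/4]$. Its variables $(a,B)$ affect $f$ only on $\B(x,R/2)$, and its cutoff equals $1$ on $\B(x,R/16)$. Conditionally on all other variables:
\begin{itemize}
\item[(R1)] given $B$, the vector $f(x)$ has density at most $C\sigma(R)^{-p}$;
\item[(R2)] if $0<|x-x'|\le R/16$, then $f(x')-f(x)$ does not depend on $a$ and has density at most $C(\sigma(R)|x-x'|/R)^{-p}$.
\end{itemize}

\paragraph*{Compensation}
Let $\E_{Q,j}$ denote averaging over $\omega_{Q,j}$, and let $\delta_y$ be the Dirac mass at $y$. For $x$ in a cell $Q$, define signed measures on the fibre by
\[
\nu_f(x):=\prod_{j=1}^d(\mathrm{Id}-\E_{Q,j})\,\delta_{f(x)}=:\delta_{f(x)}-\kappa_f(x).
\]
Here the subscript $f$ stands for the whole family of variables. The measure $\kappa_f(x)$ has mass $1$, density at most $2^d$ in absolute value, and support in $\B(f(x),d)$. We have
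\begin{equation}\label{eq:centred}
\E_{Q,1}\nu_f(x)=0.
\end{equation}
Moreover, $\nu_f(x)$ is the translate by $f(x)$ of the convolution of the $d$ measures $\delta_0-\mathrm{Unif}([0,1]^p-\omega_{Q,j})$. Its Fourier transform is therefore bounded by $C(1\wedge|\xi|)^d$.

Define $P^f$ by letting $P_d$ be the graph measure of $f$ and giving $P_k$ a density proportional to $1-\eta\kappa_f$. For $2^d\eta\le1/2$, we have $P^f\in\cP(\pi)$. The layers $d$ and $k$ of $2nP^f$ add up to $(\lambda/\eta)(1+\eta\nu_f)$.

\subsection{Reduction to a moment bound}

We will show that, for $\eta$ below a constant,
\begin{equation}\label{eq:tv}
\mathrm{TV}\big(\E_f(P^f)^{\otimes n},(P^0)^{\otimes n}\big)\longrightarrow0\qquad\text{uniformly as }n_d\to\infty.
\end{equation}
This implies Theorem~\ref{thm:main}(iii). Indeed, translating layers $d$ and $k$ by half a period of the fibre gives a second prior that also satisfies~\eqref{eq:tv}. In the original units, graphs drawn from the two priors are at distance at least $1/4$. An accurate estimator would therefore distinguish the priors.

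A Poisson process of intensity $2nP$ contains an $n$-sample from $P$ with probability tending to one, and the other layers are the same under both hypotheses. So it suffices to compare the Poisson law $\Q_0$ of intensity $\lambda/\eta$ with the mixture $\Q$ of the Poisson laws of intensities $(\lambda/\eta)(1+\eta\nu_f)$.

We convolve $\delta_{f(x)}$, $\kappa_f(x)$ and $\nu_f(x)$ with the uniform law on $[-\tau,\tau]^p$, for $\tau\le1$, and keep the same notation. They become bounded functions. All bounds below are uniform in $\tau$. Since total variation is lower semicontinuous under weak convergence, we may let $\tau\to0$ at the end.

The likelihood ratio is $\cL=\E_f\prod_{(x,y)}(1+\eta\nu_f(x)(y))$, where the product runs over the points of the process. By Jensen's inequality, $\mathrm{KL}(\Q,\Q_0)\le s^{-1}\log\E_\Q\cL^s$ for $s>0$. By Pinsker's inequality, it remains to find a constant $s\in(0,1]$ such that
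\begin{equation}\label{eq:goal}
\E_\Q\cL^s\le1+CN^{-c}.
\end{equation}
We prove this conditionally on the function $f_0$ that generated the data. From now on, $f$ is an independent copy, $F:=f-f_0$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^p)$.

We need two counting facts. Given an ordered family of $M$ distinct cells, let $R_1:=N$, and for $a\ge2$ let $R_a$ be the distance from the $a$-th centre to the nearest earlier centre. For a set $\cA$ of cells, let $G_\chi(\cA)$ be the maximum of $\prod_aR_a^{-\chi}$ over all orderings.

Next, given a finite set $T$ and points $y=(y_1,\dots,y_j)$ of the base, assign to some of the $y_a$ a parent in $T\cup y$ at distance at most $2$, without creating a cycle. Let $H_b(y\mid T)$ be the maximum over such assignments of $\prod|y_a-\mathrm{parent}(y_a)|^{-b}$.

\begin{lemma}[Tree sums]\label{lem:trees}
\begin{enumerate}[label=(\alph*)]
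\item If $\chi>d$, then $\sum_{\#\cA=M}G_\chi(\cA)\le C_\chi^MN^{d-\chi}$ for all $M\ge1$.
\item If $0<b<d$, $\#T=i$ and $U$ is a union of $M$ cells, then
$\frac1{j!}\int_{U^j}H_b(y\mid T)\,\dd y\le e^{M+C_b(i+j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Joining each cell to a nearest earlier one gives a rooted tree. There are at most $4^M$ shapes of rooted trees on $M$ vertices. For each shape, summing over positions gives at most $N^{d-\chi}(\sum_{z\in\mathbb Z^d\setminus\{0\}}|z|^{-\chi})^{M-1}$.

(b) Bound the maximum by a sum and integrate leaves first. A point without a parent contributes $M$, and each possible parent contributes at most $C_b$. The integral is thus at most $(M+C_b(i+j))^j$. Finally, $t^j/j!\le e^t$.
\end{proof}

\subsection{The case \texorpdfstring{$\beta p<d$}{beta p < d}}

Take $s=1$. The exponential formula for Poisson processes gives
\[
\E_\Q[\cL\mid f_0]=\E_f\exp\Big(\lambda\eta\sum_{Q\text{ cell}}Y_Q\Big),\qquad
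Y_Q:=\int_Q\langle\nu_{f_0}(x),\nu_f(x)\rangle\,\dd x=\int_QK_Q(F(x))\,\dd x.
\]
The kernel $K_Q$ depends only on the variables $\omega_{Q,j}$ of $f$ and $f_0$. It satisfies $\|K_Q\|_1\le C$ and $|\wh K_Q(\xi)|\le C(1\wedge|\xi|)^d$.

For $8\le R\le N$, let $\E_R$ denote averaging over all the variables $(a,B)$ that affect $f$ only on $\B(x_Q,R/2)$. Let $\Psi(z):=e^z-1-z\ge0$. We claim that for small $t>0$, whatever the other variables are,
\begin{equation}\label{eq:cell}
\E_R\Psi(tY_Q)\le Ct^2R^{-d-1/2}.
\end{equation}

\emph{High moments.} For $x_1,\dots,x_j\in Q$, set $\rho_i:=1\wedge\min_{i'<i}|x_i-x_{i'}|$. Integrate $\prod_i|K_Q(F(x_i))|$ over the variable $a$ of $Q(x_i,\rho_i)$, for $i=j,\dots,1$ in turn. Each time, only the last remaining factor is affected. By (R1), the result is at most $C^j\prod_i\rho_i^{-\beta_+p}$. Since $\beta_+p<d$, we have $\int_Q\rho_i^{-\beta_+p}\dd x_i\le Ci$. Hence $\E_R|Y_Q|^j\le C^jj!$.

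\emph{Second moment.} Let $(a,B)$ be the variables of $Q(x_Q,R)$. On $Q$, we can write $F(x)=F_1(x)+\sigma_1a+\sigma_2B(x-x')$, where $F_1$ does not depend on $(a,B)$, $\sigma_1\asymp R^{\beta_-}$ and $\sigma_2\asymp R^{\beta_--1}$. Bound the density of $\sigma_1a$ by $\sigma_1^{-p}$ and apply Plancherel's identity in $\R^p$:
\[
\E_aY_Q^2\le C\sigma_1^{-p}\int_{\R^p}|\wh K_Q(\xi)|^2\,\Big|\int_Qe^{\mathrm i\xi\cdot F_1(x)}e^{\mathrm i\sigma_2(B^\top\xi)\cdot x}\,\dd x\Big|^2\dd\xi.
\]
The vector $\sigma_2B^\top\xi$ has density at most $(\sigma_2|\xi|)^{-d}$. By Plancherel's identity in $\R^d$, the average over $B$ of the squared inner integral is at most $C(\sigma_2|\xi|)^{-d}$. Since $p<d$, the integral of $(1\wedge|\xi|)^{2d}|\xi|^{-d}$ over $\R^p$ is finite. Using $\beta\ge2$, we obtain
\[
\E_RY_Q^2\le CR^{-\beta_-p-(\beta_--1)d}\le CR^{-d-1}.
\]
Now $\Psi(z)\le z^2e^{|z|}$. With $\zeta:=1/(2d+2)$, H\"older's inequality bounds $\E_R[Y_Q^2e^{t|Y_Q|}]$ by $(\E_RY_Q^2)^{1-\zeta}(\E_R[Y_Q^2e^{t|Y_Q|/\zeta}])^\zeta$. The last factor is bounded for small $t$, which proves~\eqref{eq:cell}.

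\emph{Summation over cells.} Split the cells into $8^d$ classes according to their coordinates modulo $8$. By H\"older's inequality, it suffices to bound $\E_f\prod_Qe^{tY_Q}$ for one class, with $t:=8^d\lambda\eta$. Write $e^{tY_Q}=1+tY_Q+\Psi(tY_Q)$ and expand. Within a class, $\omega_{Q,1}$ affects only $Y_Q$. By~\eqref{eq:centred}, every term containing a factor $tY_Q$ has mean zero. The other terms are the products $\prod_{Q\in\cA}\Psi(tY_Q)$. Order $\cA$ and apply~\eqref{eq:cell} with $R=R_a$, from the last cell to the first. By Lemma~\ref{lem:trees}(a), for small $\eta$,
\[
\E_f\prod_Qe^{tY_Q}\le1+\sum_{\cA\ne\emptyset}(Ct^2)^{\#\cA}G_{d+1/2}(\cA)\le1+CN^{-1/2}.
\]
This is~\eqref{eq:goal}.

\subsection{The case \texorpdfstring{$\beta p\ge d$}{beta p >= d}}

Here the singularities created by nearby points are no longer integrable, so we use a fractional moment. Set
\[
\chi:=\beta_-p+\frac{\beta_--1}2,\qquad s:=\frac d{\beta_+p+\epsilon}<1.
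\]
Since $\epsilon\le1/(10D)$, we have $s\beta_+p<d<s\chi$.

Let $\cS$ be the set of base coordinates of the points of layer $d$. It is a Poisson process of intensity $\lambda$. By Jensen's inequality, it suffices to bound $\E_\cS Z^s$, where
\[
Z:=\E_\Q[\cL\mid f_0,\cS]=\E_f\Big[\exp\Big(\eta\int v\Big)\prod_{x\in\cS}(1+\eta u(x))\Big],
\]
with $u(x):=\langle\delta_{f_0(x)},\nu_f(x)\rangle$ and $v(x):=-\lambda\langle\kappa_{f_0}(x),\nu_f(x)\rangle$. There is a deterministic function $K\ge0$, supported in $\B(0,C)$ and with $\|K\|_1\le C$, such that
\[
|u(x)|\le K(F(x)),\qquad|v(x)|\le C\wedge K(F(x)).
\]
Expanding the exponential and the product gives
\[
Z=\sum_{T\subset\cS}\sum_{j\ge0}\frac{\eta^{\#T+j}}{j!}\int\mathcal I(T,y)\,\dd y_1\cdots\dd y_j,\qquad
\mathcal I(T,y):=\E_f\Big[\prod_{x\in T}u(x)\prod_{a=1}^jv(y_a)\Big].
\]
By~\eqref{eq:centred}, $\mathcal I(T,y)=0$ if some point of $T\cup y$ is at distance more than $2$ from all the others.

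\emph{One configuration.} Consider a nonempty configuration of distinct points with no such isolated point. Let $i:=\#T$, let $\cA$ be the set of occupied cells, and let $M:=\#\cA\le i+j$. Join two cells of $\cA$ if their centres are within distance $65$, and order the resulting components arbitrarily. In each component, choose two \emph{anchors} $x,x'$ as follows.
\begin{itemize}
\item \textit{(Type A)} If the component contains two points of $T$ within distance $4$, take such a pair.
\item \textit{(Type B)} Otherwise, take for $x$ a point of $T$ if the component contains one, and any of its points if not. Take for $x'$ another point within distance $2$ of $x$. Then $x'$ is one of the $y_a$, and it is at distance more than $2$ from $T\setminus\{x\}$.
\end{itemize}
Let $R$ be the distance from $x$ to the points of earlier components, with $R:=N$ for the first component. Then $|x-x'|\le4\le R/16$. Order $T$ component by component, with anchors first, and let $\rho(z)$ be the minimum of $1$ and the distance from $z$ to the earlier points of $T$.

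Bound $|v|$ by $C$ at every $y_a$ that is not an anchor, and use the bounds in terms of $K$ at all other points. Then remove the components from last to first. In the current component, first remove the non-anchor points $z\in T$ in reverse order. The variables of $Q(z,\rho(z))$ affect no other remaining factor, so (R1) gives a factor $C\rho(z)^{-\beta_+p}$. Next, average over the variables of $Q(x,R)$, which affect only the two anchors. For type A, (R1) and (R2) give the factor
\[
CR^{-\beta_-p}\big(R^{\beta_--1}|x-x'|\big)^{-p}\le CR^{-\chi}\rho(x')^{-\beta_+p}.
\]
For type B, the product of the two anchor factors is at most $CK(F(x))\mathbf 1\{|F(x)-F(x')|\le C\}$. So (R1) and (R2) give the factor
\[
CR^{-\beta_-p}\Big(1\wedge\big(R^{\beta_--1}|x-x'|\big)^{-p}\Big)\le CR^{-\chi}|x-x'|^{-1/2}.
\]
List the cells of $\cA$ component by component, starting from the cell of $x$ and then adding cells within distance $65$ of earlier ones. This ordering shows that the product of the factors $R^{-\chi}$ is at most $C^MG_\chi(\cA)$. Altogether,
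\[
|\mathcal I(T,y)|\le C^{i+j}\,G_\chi(\cA)\,H_{\beta_+p}(T\mid\emptyset)\,H_{1/2}(y\mid T).
\]

\emph{Summation.} Fix $\cA$ and $T$. Integrate over $y$ with Lemma~\ref{lem:trees}(b), and sum over $j\ge(M-i)\vee0$. For small $\eta$, the total contribution of $(\cA,T)$ to $Z$ is at most
\[
(C\eta)^{(M+i)/2}\,G_\chi(\cA)\,H_{\beta_+p}(T\mid\emptyset).
\]
Use the subadditivity of $z\mapsto z^s$, and then average over the Poisson process $\cS$. With $U$ the union of the cells of $\cA$,
\[
\E_\cS Z^s\le1+\sum_{\cA\ne\emptyset}(C\eta)^{sM/2}G_{s\chi}(\cA)\sum_{i\ge0}\frac{\lambda^i(C\eta)^{si/2}}{i!}\int_{U^i}H_{s\beta_+p}(z\mid\emptyset)\,\dd z.
\]
Since $s\beta_+p<d$, Lemma~\ref{lem:trees}(b) bounds the inner sum by $2e^M$ for small $\eta$. Since $s\chi>d$, Lemma~\ref{lem:trees}(a) then gives $\E_\cS Z^s\le1+CN^{d-s\chi}$. This is~\eqref{eq:goal}, and the proof of Theorem~\ref{thm:main}(iii) is complete.\qed

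\end{document}
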